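\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\biort}{\operatorname{biort}}

\begin{document}

\title{On biorthogonal systems in finite powers of $C(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the continuum hypothesis, we construct for each $n\geq 1$ a totally
disconnected compact space $K$ such that $C(K)^n$ has no uncountable
biorthogonal system while $C(K)^{n+1}$ has one. Hence the size of biorthogonal
systems in $C(K)$ is not given by any cardinal function which takes the same
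value on $K$ and on the disjoint union of two copies of $K$. This excludes the
spread and the hereditary density of finite powers, and the irredundance. It
also follows that having no uncountable biorthogonal system is consistently
not a three-space property. A second example has an uncountable irredundant
set in the Banach algebra $C(K)$ but none in the Boolean algebra $Clop(K)$.
Both come from a theorem which converts an arbitrary countable semigroup of
contractions on a separable Banach space into a nonseparable space, and which
decides from the orbits of the semigroup whether that space has an uncountable
biorthogonal system.
\end{abstract}

\maketitle

\section{Introduction}

A biorthogonal system in a Banach space $X$ is a family
$(g_i,f_i)_{i\in I}$ in $X\times X^*$ with $f_i(g_i)=1$ and $f_i(g_j)=0$ for
$i\neq j$. We write $\biort(X)$ for the supremum of the cardinalities of such
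families. For $X=C(K)$, with $K$ compact Hausdorff, the functionals are Radon
measures on $K$. The system is called nice (\cite{DJ}) if each of them is the
difference of two Dirac measures.

Whether a nonseparable space must have an uncountable biorthogonal system
cannot be decided in ZFC. Kunen found a counterexample of the form $C(K)$ under
the continuum hypothesis CH (see \cite{negrepontis}). Todorcevic proved that
there is no counterexample under Martin's Maximum, and that
MA$+\neg$CH already excludes those of the form $C(K)$ with $K$ totally
disconnected (\cite{stevobio}).

The question behind this paper is the following: {\it Can $\biort(C(K))$ be
computed from cardinal invariants of the space $K$?}

There are good reasons to expect so. Discrete subspaces of $K$ give
biorthogonal systems of Dirac measures, and irredundant subsets of $Clop(K)$ or
of the algebra $C(K)$ give nice systems. In the other direction, Kunen's space
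has no uncountable system because all its finite powers are hereditarily
separable. The survey \cite{survey} is devoted to such connections. Brech and
Koszmider showed in \cite{BK} that the simplest candidate fails. For each $n>1$
they forced a space $K$ for which $C(K)$ has an uncountable system of measures
supported on $2n$ points, and none of measures supported on fewer points. Their
systems are still witnessed by a discrete subspace of $K^{n+1}$.

All the invariants just mentioned are unchanged when $K$ is replaced by the
disjoint union $K\sqcup K$. For the spread and the hereditary density of finite
powers this is immediate. For Boolean algebras it is a ZFC theorem of
Ros\l anowski and Shelah that the irredundance of $B_0\times B_1$ is the maximum
of the irredundances of the factors (\cite{RS}). Our main result is that
biorthogonal systems behave differently. Recall that $C(K)^m$ is the space of
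continuous functions on the disjoint union of $m$ copies of $K$.

\begin{theorem}\label{main}
Assume CH and let $n\geq 1$. There is a totally disconnected compact space $K$
of weight $\omega_1$ such that:
\begin{enumerate}
\item $C(K)^n$ has no uncountable biorthogonal system;
\item $C(K)^{n+1}$ has an uncountable biorthogonal system;
\item no finite power of $C(K)$ has an uncountable biorthogonal system whose
functionals are atomic measures.
\end{enumerate}
There is also such a space $K$ for which no finite power of $C(K)$ has an
uncountable biorthogonal system, while the $c_0$-sum $c_0(C(K))$ has one.
\end{theorem}

For $n=1$ we get $\biort(C(K))=\omega$ and $\biort(C(K\sqcup K))=\omega_1$. So
the answer to the question is consistently negative for every invariant which
does not distinguish $K$ from $K\sqcup K$. The same example shows that a Banach
space can have an uncountable biorthogonal system although a complemented
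subspace and the quotient by it have none.

It is shown in \cite{BK} that the irredundance of both $Clop(K)$ and the algebra
$C(K)$ can be smaller than $\biort(C(K))$. These two irredundances (see
\cite[Section 5]{survey}) can also differ from each other. A function is called
simple if its range is finite.

\begin{theorem}\label{boolean}
Assume CH. There is a totally disconnected compact space $K$ such that $C(K)$
has an uncountable nice biorthogonal system, but has no uncountable biorthogonal
system whose functions are simple. In particular, the Banach algebra $C(K)$ has
an uncountable irredundant subset and the Boolean algebra $Clop(K)$ does not.
\end{theorem}

Both theorems also hold after a c.c.c.\ forcing of size $\omega_1$, so they are
compatible with a large continuum. By \cite{stevobio} both fail under
MA$+\neg$CH. Our spaces have density $\omega_1$, and we do not settle the two
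problems of whether there is a ZFC example with $\biort(X)$ smaller than the
density of $X$, and whether $\biort(X)=\omega$ is possible at densities above
$\omega_2$ (\cite[Questions 2.4 and 2.5]{survey}).

The proofs rest on a reduction to a separable problem. To a countable semigroup
$\M$ of contractions on a separable Banach space $E$ we attach a Banach space
$X(E,\M)$. Theorem \ref{criterion} says that it has an uncountable biorthogonal
system exactly when some $h\in E$ lies outside the closed linear span of
$\{Th:T\in\M\}$. Theorem \ref{main} then calls for a semigroup of composition
operators whose linear span approximates the identity on any $n$ vectors, but
not on some $n+1$ vectors.

Our spaces generalize the unordered $N$-split Cantor sets of \cite{BK}, which in
turn descend from \cite{BGT} and \cite{rolewicz}. The set-theoretic arguments
are those customarily used for strong $S$-spaces. The operator algebra in
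Section 4 is modelled on the tridiagonal Markushevich basis of Larson and Wogen
(\cite{LW}). For such bases, approximation on one vector and on two vectors were
separated in \cite{KLP}. To pass from two vectors to $n+1$ we use matrices of
trace zero, the standard example in the theory of $n$-reflexivity (\cite{azoff}).
L\'opez-Abad and Todorcevic (\cite{LT}) found related behaviour of finite powers
for a different property, the hereditary Lindel\"of property of the weak topology.

Section 2 describes the spaces and their duals. Section 3 contains all the set
theory and ends with the criterion for the existence of uncountable systems.
Section 4 uses only this criterion, and proves Theorems \ref{main} and
\ref{boolean}.

Banach spaces are real, and finite direct sums carry the maximum norm. We put
$[k]=\{1,\dots,k\}$. A cylinder is a set
$\langle s\rangle=\{x\in2^\omega:s\subseteq x\}$ with $s\in 2^{<\omega}$. For
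sets of ordinals, $A<B$ means that every element of $A$ is below every element
of $B$.

\section{Cantor sets split along a semigroup}

Fix distinct points $x_\xi\in 2^\omega$ for $\xi<\omega_1$.

\begin{definition}\label{ladder}
A labelled ladder system consists of sets $H_\beta\subseteq\beta$ for
$\beta<\omega_1$ and labels $c(\alpha,\beta)\in\omega$ for $\alpha\in H_\beta$,
such that for all $\beta$ and $n$ only finitely many $\alpha\in H_\beta$ satisfy
$x_\alpha|n\neq x_\beta|n$.
\end{definition}

Fix such a system. For each $\beta$ choose pairwise disjoint cylinders
$N_{\alpha,\beta}$, $\alpha\in H_\beta$, with
$x_\alpha\in N_{\alpha,\beta}\subseteq\langle x_\alpha|n\rangle$, where $n$ is
least such that $x_\alpha|n\neq x_\beta|n$. Then $x_\beta$ lies in none of them.
Every $x\neq x_\beta$ has a neighbourhood which is contained in one of these
cylinders or is disjoint from all of them.

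\begin{definition}\label{space}
Let $E$ be a separable Banach space. Let $\M=\{T_l:l\in\omega\}$ be a set of
operators on $E$ of norm at most one which contains $0$ and is closed under
composition. By recursion on $\beta$ put $T(\beta,\beta)=I$ and, for
$\eta\neq\beta$,
$$T(\eta,\beta)=\begin{cases}
T(\eta,\alpha)\,T_{c(\alpha,\beta)}&\text{if }\alpha\in H_\beta\text{ and }
x_\eta\in N_{\alpha,\beta},\\
0&\text{if there is no such }\alpha.\end{cases}$$
For $h\in E$ define $u_{\beta,h}\in\ell_\infty(\omega_1,E)$ by
$u_{\beta,h}(\eta)=T(\eta,\beta)h$. For a clopen $N\subseteq2^\omega$ let
$\chi_N$ be the multiplication by the characteristic function of
$\{\eta:x_\eta\in N\}$. The space $X(E,\M)$ is the closed linear span of all the
vectors $\chi_Nu_{\beta,h}$.
\end{definition}

So a vector $h$ placed at $x_\beta$ reappears as $T_{c(\alpha,\beta)}h$ at each
point $x_\alpha$ of the ladder of $\beta$, and propagates from there. The
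following facts are immediate from the recursion:
\begin{equation}\label{transitions}
T(\eta,\beta)\in\M\ \text{ if }\eta\neq\beta,\qquad
T(\alpha,\beta)=T_{c(\alpha,\beta)}\ \text{ if }\alpha\in H_\beta.
\end{equation}
In particular $\|u_{\beta,h}\|=\|h\|$. Also
\begin{equation}\label{powers}
X(E,\M)^m=X(E^m,\{T\oplus\dots\oplus T:T\in\M\}),
\end{equation}
because the two sides are spanned by the same vectors.

\begin{lemma}\label{local}
For $g\in\ell_\infty(\omega_1,E)$ and $x\in2^\omega$, let $g_x=u_{\eta,g(\eta)}$
if $x=x_\eta$, and let $g_x=0$ if $x$ is none of the $x_\eta$. The following are
equivalent:
\begin{enumerate}[(a)]
\item $g\in X(E,\M)$;
\item for all $x\in2^\omega$ and $\varepsilon>0$ there is a cylinder $N\ni x$
with $\|\chi_N(g-g_x)\|\leq\varepsilon$;
\item for all finite $S_0\subseteq\omega_1$ and $\varepsilon>0$ there are a
finite $S\supseteq S_0$ and pairwise disjoint cylinders $N_\eta\ni x_\eta$,
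$\eta\in S$, with
$\|g-\sum_{\eta\in S}\chi_{N_\eta}u_{\eta,g(\eta)}\|\leq\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each map $g\mapsto g_x$ is a linear contraction. Hence the vectors satisfying
(b) form a closed subspace, which is clearly invariant under all the $\chi_N$.
To see that (a) implies (b), we check (b) for $g=u_{\beta,h}$ by induction on
$\beta$. If $x=x_\beta$, then $g=g_x$. If $x\in N_{\alpha,\beta}$, then $g$
agrees over $N_{\alpha,\beta}$ with $u_{\alpha,T_{c(\alpha,\beta)}h}$, and the
inductive hypothesis applies. In the remaining case $g$ vanishes over a
neighbourhood of $x$.

Assume (b). Choose pairwise disjoint cylinders as in (b) around the points
$x_\eta$, $\eta\in S_0$. For every point outside their union, choose a cylinder
as in (b) which is disjoint from that union. Take a finite subcover and keep its
maximal members. They partition $2^\omega$. Those which were chosen for points
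of the form $x_\eta$ witness (c), since over the others $g$ has norm at most
$\varepsilon$. Finally, (c) obviously implies (a).
\end{proof}

\begin{lemma}\label{dual}
For every $f\in X(E,\M)^*$ the formula
$$f_\eta(h)=\lim_{n\to\infty}f(\chi_{\langle x_\eta|n\rangle}u_{\eta,h})$$
defines functionals $f_\eta\in E^*$. They satisfy
$\sum_\eta\|f_\eta\|\leq\|f\|$ and $f(g)=\sum_\eta f_\eta(g(\eta))$ for all
$g\in X(E,\M)$.
\end{lemma}

\begin{proof}
The norm is a supremum norm, so $N\mapsto\|f\circ\chi_N\|$ is finitely additive
on clopen sets. It follows that the limit exists and that
$\sum_\eta\|f_\eta\|\leq\|f\|$. Put $f'(g)=f(g)-\sum_\eta f_\eta(g(\eta))$. We
show by induction on $\beta$ that $f'(\chi_Nu_{\beta,h})=0$ for all $N$ and $h$.

The vector $\chi_{N\setminus\langle x_\beta|n\rangle}u_{\beta,h}$ is a finite
sum of vectors $\chi_{N'}u_{\alpha,h'}$ with $\alpha<\beta$. So for every $n$,
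$$f'(\chi_Nu_{\beta,h})=f'(\chi_{N\cap\langle x_\beta|n\rangle}u_{\beta,h}).$$
If $x_\beta\notin N$, the right side is zero for large $n$. If $x_\beta\in N$,
it tends to $f_\beta(h)-f_\beta(h)=0$, by the definition of $f_\beta$ and
dominated convergence.
\end{proof}

When $\M$ consists of composition operators, $X(E,\M)$ is a space of continuous
functions up to a separable summand.

\begin{definition}\label{compact}
Let $F$ be a totally disconnected compact metrizable space and let $o\in F$. Let
$\Phi=\{\varphi_l:l\in\omega\}$ be a set of continuous maps of $F$ into itself,
all fixing $o$, which is closed under composition and contains the constant map
$o$. The space $K(F,\Phi)$ consists of all
$(x,(y_\beta)_{\beta<\omega_1})\in2^\omega\times F^{\omega_1}$ such that,
whenever $x\neq x_\beta$,
$$y_\beta=\begin{cases}
\varphi_{c(\alpha,\beta)}(y_\alpha)&\text{if }\alpha\in H_\beta\text{ and }
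x\in N_{\alpha,\beta},\\
o&\text{if there is no such }\alpha.\end{cases}$$
We denote the coordinate maps by $p:K(F,\Phi)\to2^\omega$ and
$\pi_\beta:K(F,\Phi)\to F$, and we put $K_\eta=p^{-1}(x_\eta)$.
\end{definition}

\begin{proposition}\label{CK}
Let $K=K(F,\Phi)$, let $E=\{h\in C(F):h(o)=0\}$, and let $\M$ consist of the
operators $T_lh=h\circ\varphi_l$.
\begin{enumerate}[(a)]
\item $K$ is compact and totally disconnected, of weight at most $\omega_1$.
\item $\pi_\eta$ maps $K_\eta$ homeomorphically onto $F$. If $\beta\neq\eta$,
then there is $\varphi\in\Phi$ with $\pi_\beta=\varphi\circ\pi_\eta$ on $K_\eta$.
\item $C(K)$ is isomorphic to $X(E,\M)\oplus C(2^\omega)$. Under this
isomorphism, the $X(E,\M)$-part of a simple function takes simple functions as
its values. For the functional $f$ on $X(E,\M)$ given by a measure $\mu$, the
component $f_\eta$ is integration against the image of $\mu|K_\eta$ under
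$\pi_\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $\beta$, the value prescribed for $y_\beta$ is a continuous function on
the open set $\{x\neq x_\beta\}$. So $K$ is closed in
$2^\omega\times F^{\omega_1}$, which gives (a).

A coordinate $y_\beta$ is determined by $x$ and the earlier coordinates unless
$x=x_\beta$, in which case it is free. This gives the first part of (b), and the
second follows by induction on $\beta$. It also shows that
$\Sigma=\{(x,o,o,\dots):x\in2^\omega\}$ is a subset of $K$ containing every
point outside $\bigcup_\eta K_\eta$.

Since $p$ is a homeomorphism on $\Sigma$, the space $C(K)$ is the direct sum of
$Z=\{g\in C(K):g|\Sigma=0\}$ and $\{s\circ p:s\in C(2^\omega)\}$. Both
projections send simple functions to simple functions. For $g\in Z$ let
$\hat g(\eta)=g\circ(\pi_\eta|K_\eta)^{-1}$, which belongs to $E$. Then
$g\mapsto\hat g$ is an isometry of $Z$ into $\ell_\infty(\omega_1,E)$. By
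induction on $\beta$, it sends $h\circ\pi_\beta$ to $u_{\beta,h}$. So its range
contains $X(E,\M)$.

Conversely, let $g\in Z$. The function $g-\hat g(\eta)\circ\pi_\eta$ vanishes on
$p^{-1}(x_\eta)$, and $g$ vanishes on $p^{-1}(x)$ if $x$ is none of the
$x_\eta$. By compactness, a continuous function vanishing on $p^{-1}(x)$ is
small on $p^{-1}(N)$ for some cylinder $N\ni x$. So $\hat g$ satisfies Lemma
\ref{local}(b) and belongs to $X(E,\M)$. The description of $f_\eta$ follows
from the formula in Lemma \ref{dual}.
\end{proof}

\section{The generic construction}

We now choose the ladders so that any prescribed labels occur between two
members of any uncountable family of finite tuples.

\begin{definition}\label{generic}
A labelled ladder system is generic if the following holds. Whenever
$a_\gamma:[k]\to\omega_1$, $\gamma<\omega_1$, are injections with pairwise
disjoint ranges and $l_1,\dots,l_k\in\omega$, there are distinct
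$\gamma,\gamma'$ such that for all $i\in[k]$
$$a_\gamma(i)\in H_{a_{\gamma'}(i)}\quad\text{and}\quad
c(a_\gamma(i),a_{\gamma'}(i))=l_i.$$
\end{definition}

\begin{lemma}\label{CH}
CH implies that there is a generic labelled ladder system.
\end{lemma}

\begin{proof}
Using CH, choose countable sets $A_\delta\subseteq\delta^{k_\delta}$ for
$\delta<\omega_1$, so that every countable subset of every $\omega_1^k$ occurs
among them. For $a\in\omega_1^k$ put $x_a=(x_{a(1)},\dots,x_{a(k)})$. For
$A\subseteq\omega_1^k$ let $\overline A$ be the closure of $\{x_a:a\in A\}$ in
$(2^\omega)^k$. Given $I\subseteq[k]$, an injection $b:I\to\omega_1$ and a map
$l:I\to\omega$, put
$$A[b,l]=\{a\in A:\ a(i)\in H_{b(i)}\text{ and }c(a(i),b(i))=l(i)
\text{ for all }i\in I\}.$$
We define $H_\beta$ and its labels by recursion, maintaining the following.
\begin{itemize}
\item[$(*)$] If all values of $b$ lie in the interval $[\delta,\beta]$, and
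$y\in\overline{A_\delta}$ satisfies $y(i)=x_{b(i)}$ for all $i\in I$, then
$y\in\overline{A_\delta[b,l]}$.
\end{itemize}

At stage $\beta$ a task is a quadruple $(B,i,e,O)$. Here $B=A_\delta[b,l]$ with
$\delta\leq\beta$ and all values of $b$ in $[\delta,\beta)$, while
$i\in[k_\delta]$ and $e\in\omega$. The set $O$ is a basic open subset of
$(2^\omega)^{k_\delta}$ containing some $y\in\overline B$ with $y(i)=x_\beta$.
There are countably many tasks, and we treat them one at a time. For the $t$-th
task choose $a\in B$ such that $x_a\in O$, $x_{a(i)}|t=x_\beta|t$, and $a(i)$
has not yet been put in $H_\beta$. This is possible because $x_\beta$ differs
from the finitely many points $x_\alpha$ already used. Put $a(i)$ in $H_\beta$,
with label $e$. The resulting set $H_\beta$ satisfies Definition \ref{ladder}.

Only the case $b(i)=\beta$ of $(*)$ is new. Let $B$ be defined like
$A_\delta[b,l]$, but with the coordinate $i$ omitted from $I$. Then
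$y\in\overline B$ by the inductive hypothesis. The tasks $(B,i,l(i),O)$ with
$O\ni y$ now give $y\in\overline{A_\delta[b,l]}$.

Let $(a_\gamma)$ and $l=(l_1,\dots,l_k)$ be as in Definition \ref{generic}. Some
countable subfamily $A_\delta$ has the same closure as the whole family. Choose
$\gamma'$ such that all values of $a_{\gamma'}$ are at least $\delta$. By $(*)$
applied to $y=x_{a_{\gamma'}}$, the set $A_\delta[a_{\gamma'},l]$ is nonempty.
Any $a_\gamma$ in it is as required.
\end{proof}

\begin{lemma}\label{forcing}
There is a c.c.c.\ forcing of size $\omega_1$ which adds a generic labelled
ladder system.
\end{lemma}

\begin{proof}
A condition is a triple $p=(D_p,n_p,c_p)$. Here $D_p\subseteq\omega_1$ is
finite, $n_p\in\omega$, and $c_p$ is a partial function from
$\{(\alpha,\beta)\in D_p^2:\alpha<\beta\}$ to $\omega$. Let $q\leq p$ if
$D_q\supseteq D_p$, $n_q\geq n_p$, $c_q\supseteq c_p$, and
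$x_\alpha|n_p=x_\beta|n_p$ whenever $\beta\in D_p$ and $(\alpha,\beta)$ is in
the domain of $c_q$ but not in that of $c_p$. Let $c$ be the union of the $c_p$
over the generic filter, and let $H_\beta$ be the set of $\alpha$ for which
$c(\alpha,\beta)$ is defined. The conditions with $\beta\in D_p$ and
$n_p\geq n$ are dense, so Definition \ref{ladder} is satisfied.

Any uncountable family of conditions has an uncountable subfamily
$(D_\gamma,n,c_\gamma)$ with the following properties. The $D_\gamma$ form a
$\Delta$-system with root $R$, we have
$R<D_\gamma\setminus R<D_{\gamma'}\setminus R$ for $\gamma<\gamma'$, and all the
$c_\gamma$ have the same restriction to $R^2$. For any two members,
$(D_\gamma\cup D_{\gamma'},n,c_\gamma\cup c_{\gamma'})$ is a common extension.
So the forcing is c.c.c.

Now suppose that $p$ forces $(\dot a_\gamma)$ to be as in Definition
\ref{generic}. Choose $p_\gamma\leq p$ deciding $\dot a_\gamma$ to be a tuple
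$a_\gamma$ with range in $D_\gamma$, and thin out as above. The remaining
conditions are pairwise compatible, so the $a_\gamma$ have disjoint ranges. We
may therefore assume that these ranges miss $R$, and also that
$x_{a_\gamma(i)}|n$ does not depend on $\gamma$. For $\gamma<\gamma'$, add to
$c_\gamma\cup c_{\gamma'}$ the labels $l_i$ at the pairs
$(a_\gamma(i),a_{\gamma'}(i))$. This is again a common extension, and it forces
the required conclusion.
\end{proof}

From now on the ladder system is generic, and no other set-theoretic assumption
is used. Call $(h,\nu)\in E\times E^*$ an escaping pair for $\M$ if
$$\nu(h)\neq0\quad\text{and}\quad\nu(Th)=0\ \text{ for all }T\in\M.$$
By the Hahn--Banach theorem, such a pair exists exactly when some $h$ lies
outside the closed linear span of $\{Th:T\in\M\}$.

\begin{theorem}\label{criterion}
Let $X=X(E,\M)$ and let $Y$ be a separable Banach space. Then $X\oplus Y$ has an
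uncountable biorthogonal system if and only if $\M$ has an escaping pair.

More precisely, if $((g_\gamma,y_\gamma),f_\gamma)_{\gamma<\omega_1}$ is a
biorthogonal system in $X\oplus Y$, then $(g_\gamma(\eta),(f_\gamma|X)_\eta)$ is
an escaping pair for some $\gamma$ and $\eta$.
\end{theorem}

\begin{proof}
Let $(h,\nu)$ be an escaping pair with $\nu(h)=1$. By (\ref{transitions}), the
vectors $u_{\beta,h}$ and the functionals $g\mapsto\nu(g(\beta))$ form a
biorthogonal system.

For the converse, write $z_\gamma=(g_\gamma,y_\gamma)$,
$h_\gamma^\eta=g_\gamma(\eta)$ and $\nu_\gamma^\eta=(f_\gamma|X)_\eta$. Passing
to an uncountable subfamily, assume that $\|z_\gamma\|\leq M$ and
$\|f_\gamma\|\leq M$ for all $\gamma$. By Lemma \ref{dual},
\begin{equation}\label{expansion}
f_\gamma(z_{\gamma'})=f_\gamma(0,y_{\gamma'})
+\sum_\eta\nu_\gamma^\eta(h_{\gamma'}^\eta),\qquad
\|f_\gamma|Y\|+\sum_\eta\|\nu_\gamma^\eta\|\leq M.
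\end{equation}

\vskip 6pt
\noindent\textbf{Claim.} \textit{Let $\Gamma_0\subseteq\omega_1$ be uncountable,
let $\eta_\gamma<\omega_1$ be distinct for $\gamma\in\Gamma_0$, and let
$\varepsilon>0$. There are an uncountable $\Gamma\subseteq\Gamma_0$ and a
$\Delta$-system $(S_\gamma)_{\gamma\in\Gamma}$ of finite sets with root $R$ such
that, putting}
$$r_\gamma=f_\gamma(0,y_\gamma)+\sum_{\eta\in R}\nu_\gamma^\eta(h_\gamma^\eta),$$
\textit{we have:}
\begin{enumerate}[(a)]
\item \textit{$\sum_{\eta\notin S_\gamma}\|\nu_\gamma^\eta\|\leq\varepsilon$ for
$\gamma\in\Gamma$;}
\item \textit{$|r_\gamma-r_{\gamma'}|\leq\varepsilon$ for
$\gamma,\gamma'\in\Gamma$;}
\item \textit{for every uncountable $\Gamma'\subseteq\Gamma$ and every $T\in\M$
there is $\gamma\in\Gamma'$ with}
$$|r_\gamma+\nu_\gamma^{\eta_\gamma}(Th_\gamma^{\eta_\gamma})|\leq3M\varepsilon.$$
\end{enumerate}

\noindent\textit{Proof of the claim.} By Lemma \ref{local}(c), choose finite
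sets $S_\gamma\ni\eta_\gamma$ satisfying (a), and pairwise disjoint cylinders
$N_\gamma^\eta\ni x_\eta$ for $\eta\in S_\gamma$, such that
\begin{equation}\label{approx}
\Big\|g_\gamma-\sum_{\eta\in S_\gamma}\chi_{N_\gamma^\eta}
u_{\eta,h_\gamma^\eta}\Big\|\leq\varepsilon.
\end{equation}
Thin out so that the $S_\gamma$ form a $\Delta$-system with root $R$, and so
that $S_\gamma\setminus R$ is enumerated by an injection
$a_\gamma:[k]\to\omega_1$ with $k$ fixed and $a_\gamma(1)=\eta_\gamma$. Given
$\gamma,\gamma'$ and $\eta\in S_\gamma$, let $\eta'$ be the corresponding
element of $S_{\gamma'}$. That is, $\eta'=\eta$ if $\eta\in R$, and
$\eta'=a_{\gamma'}(i)$ if $\eta=a_\gamma(i)$. There are countably many
cylinders, and $E$, $Y$ and $\R$ are separable. So we can thin out to an
uncountable $\Gamma$ on which (b) holds and
$$N_\gamma^\eta=N_{\gamma'}^{\eta'},\qquad
\|h_\gamma^\eta-h_{\gamma'}^{\eta'}\|\leq\varepsilon,\qquad
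\|y_\gamma-y_{\gamma'}\|\leq\varepsilon.$$
For $\eta\in S_\gamma$ we then have $x_\eta\in N_{\gamma'}^{\eta'}$. Hence
(\ref{approx}) for $\gamma'$, evaluated at $\eta$, gives
\begin{equation}\label{close}
\|h_{\gamma'}^\eta-T(\eta,\eta')h_\gamma^\eta\|\leq2\varepsilon.
\end{equation}

Let $\Gamma'$ and $T$ be as in (c). By genericity and (\ref{transitions}), there
are distinct $\gamma,\gamma'\in\Gamma'$ such that
$T(a_\gamma(i),a_{\gamma'}(i))$ equals $T$ for $i=1$ and equals $0$ for $i>1$.
For $\eta\in R$ we have $T(\eta,\eta')=I$. So (\ref{expansion}), (\ref{close})
and (a) show that $f_\gamma(z_{\gamma'})$ differs from
$r_\gamma+\nu_\gamma^{\eta_\gamma}(Th_\gamma^{\eta_\gamma})$ by at most
$2M\varepsilon+M\varepsilon$. Since $f_\gamma(z_{\gamma'})=0$, the claim is
proved.
\vskip 6pt

Suppose now that no $(h_\gamma^\eta,\nu_\gamma^\eta)$ is an escaping pair. Each
set $Z_\gamma=\{\eta:\nu_\gamma^\eta(h_\gamma^\eta)\neq0\}$ is countable. Let
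$Z=\bigcup_\gamma Z_\gamma$.

Assume first that $Z$ is uncountable. Then we can choose distinct
$\eta_\gamma\in Z_\gamma$ for uncountably many $\gamma$. The corresponding pairs
do not escape, and $\M$ is countable. So there are one operator $T\in\M$ and one
$\theta>0$ such that
$|\nu_\gamma^{\eta_\gamma}(Th_\gamma^{\eta_\gamma})|\geq\theta$ for all $\gamma$
in an uncountable set $\Gamma_0$. Apply the claim, using (c) once for $0$ and
once for $T$. With (b) this gives $\theta\leq(6M+1)\varepsilon$, which is false
for small $\varepsilon$.

Assume next that $Z$ is countable. Apply the claim with $\eta_\gamma=\gamma$.
The set $\Gamma'$ of those $\gamma\in\Gamma$ for which $S_\gamma\setminus R$
misses $Z$ is uncountable. For $\gamma\in\Gamma'$, the equality
$f_\gamma(z_\gamma)=1$ together with (\ref{expansion}) and (a) gives
$|1-r_\gamma|\leq M\varepsilon$. By (c) for $T=0$, some $\gamma\in\Gamma'$ has
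$|r_\gamma|\leq3M\varepsilon$. So $1\leq4M\varepsilon$, which is again false for
small $\varepsilon$.
\end{proof}

For the compact spaces this takes the following form.

\begin{theorem}\label{CKcriterion}
Let $K=K(F,\Phi)$, $E=\{h\in C(F):h(o)=0\}$ and $m\geq1$. Then $C(K)^m$ has an
uncountable biorthogonal system if and only if there are $h^1,\dots,h^m\in E$
and Radon measures $\nu^1,\dots,\nu^m$ on $F$ such that
\begin{equation}\label{escape}
\sum_i\nu^i(h^i)=1\quad\text{and}\quad
\sum_i\nu^i(h^i\circ\varphi)=0\ \text{ for all }\varphi\in\Phi.
\end{equation}
If there is an uncountable system of simple functions, then the $h^i$ can be
taken simple. If there is one whose functionals are atomic, then the $\nu^i$ can
be taken atomic.
\end{theorem}

\begin{proof}
Given (\ref{escape}), let $\nu^i_\beta$ be the copy of $\nu^i$ on $K_\beta$. By
Proposition \ref{CK}(b), the tuples $(h^i\circ\pi_\beta)_i$ and
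$(\nu_\beta^i)_i$, for $\beta<\omega_1$, form a biorthogonal system. The
converse and the last two assertions follow from Proposition \ref{CK}(c),
(\ref{powers}) and Theorem \ref{criterion} with $Y=C(2^\omega)^m$.
\end{proof}

\section{Biorthogonal systems in the powers of $C(K)$}

We first find an algebra of matrices with the required behaviour, and then
realize it by composition operators.

Fix $d\in\{2,3,\dots\}\cup\{\infty\}$. Let $J=\{(k,i):1\leq i\leq k<\infty\}$,
and write $y\in c_0(J)$ as a sequence of blocks $y_k\in\R^k$. For $k\geq1$ let
$k'$ be the odd and $k''$ the even member of $\{k,k+1\}$. For a matrix
$S:\R^{k'}\to\R^{k''}$ put
$$\tr_kS=\sum_{i\leq\min(k,d)}S_{ii}.$$
Let $\A$ be the set of operators $A$ on $c_0(J)$ of the form
$$(Ay)_k=\begin{cases}t_ky_k&\text{if $k$ is odd},\\
t_ky_k+S_{k-1}y_{k-1}+S_ky_{k+1}&\text{if $k$ is even},\end{cases}$$
where the scalars $t_k$ and the matrices $S_k:\R^{k'}\to\R^{k''}$ vanish for all
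large $k$ and satisfy
\begin{equation}\label{trace}
\tr_kS_k=2^{2k+1}(t_k-t_{k+1})\quad\text{for all }k\geq1.
\end{equation}
So a change in the diagonal between two consecutive blocks must be accompanied
by an off-diagonal block of large trace. That block can be made to vanish on any
$d-1$ given vectors, but not on $d$ independent ones.

\begin{lemma}\label{algebra}
\begin{enumerate}[(a)]
\item $\A$ is an algebra, spanned by its members with integer entries.
\item If $m<d$, $y^1,\dots,y^m\in c_0(J)$ and $\varepsilon>0$, then there is
$A\in\A$ with $\|Ay^i-y^i\|<\varepsilon$ for all $i\leq m$.
\item There are $y^i\in c_0(J)$ and $\lambda^i\in\ell_1(J)$, indexed by the
integers $1\leq i\leq d$, such that $\sum_i\lambda^i(y^i)=1$ and
$\sum_i\lambda^i(Ay^i)=0$ for all $A\in\A$. They satisfy $\|y^i\|\leq2^{-i}$
and $\sum_i\|\lambda^i\|<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The equations (\ref{trace}) are linear with integer coefficients. So $\A$
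is a linear space spanned by integer matrices. Let $A,\tilde A\in\A$ be given by
$(t_k,S_k)$ and $(\tilde t_k,\tilde S_k)$. The off-diagonal blocks lead only
from odd to even indices. Hence $A\tilde A$ is given by the scalars
$t_k\tilde t_k$ and the matrices $t_{k''}\tilde S_k+\tilde t_{k'}S_k$. These
satisfy (\ref{trace}) because, for either parity of $k$,
$$t_{k''}(\tilde t_k-\tilde t_{k+1})+\tilde t_{k'}(t_k-t_{k+1})
=t_k\tilde t_k-t_{k+1}\tilde t_{k+1}.$$

(b) Let $k>m$ and $e=\min(k,d)$, so that $e>m$. Choose a Euclidean unit vector
$v\in\R^e$ orthogonal to the $m$ vectors formed by the first $e$ coordinates of
$y^1_{k'},\dots,y^m_{k'}$. Let $S_k$ be the matrix $2^{2k+1}vv^{\mathsf T}$,
completed with zeros, and let $S_j=0$ for $j\neq k$. Let $t_j=1$ for $j\leq k$
and $t_j=0$ for $j>k$. This defines $A\in\A$. Since $S_ky^i_{k'}=0$, the vector
$Ay^i$ is the truncation of $y^i$ to its first $k$ blocks. Take $k$ large.

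(c) Let $y^i_k$ be $2^{-k}$ times the $i$-th unit vector if $k$ is odd and
$k\geq i$, and let $y^i_k=0$ otherwise. Let
$$\lambda^i(y)=2\delta_{i1}\,y_1(1)-\sum_{k\geq i,\ k\text{ even}}2^{-k}y_k(i),$$
where $\delta_{i1}$ is the Kronecker symbol. The norm estimates and the equality
$\sum_i\lambda^i(y^i)=1$ are clear. In $\sum_i\lambda^i(Ay^i)$ the diagonal part
of $A$ contributes $t_1$. The entry $(S_k)_{ii}$ occurs exactly when
$i\leq\min(k,d)$, and then with the coefficient $-2^{-k'-k''}=-2^{-2k-1}$.
Therefore
$$\sum_i\lambda^i(Ay^i)=t_1-\sum_k2^{-2k-1}\tr_kS_k
=t_1-\sum_k(t_k-t_{k+1})=0.\qedhere$$
\end{proof}

Let $F$ be the one-point compactification of $J\times\{-1,1\}\times2^\omega$,
where $J$ is discrete, and let $o$ be the point at infinity. Let
$E=\{h\in C(F):h(o)=0\}$. Using the usual product measure on $2^\omega$, define
$Q:E\to c_0(J)$ and $L:c_0(J)\to E$ by
$$(Qh)(j)=\frac12\int\big(h(j,1,z)-h(j,-1,z)\big)\,dz,\qquad
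(Ly)(j,\sigma,z)=\sigma\,y(j).$$
Both are contractions, and $QL=I$. A cell of level $l$ over $j$ is a set
$\{j\}\times\{\sigma\}\times\langle s\rangle$ with $s$ of length $l$. It is
positive or negative according to the sign $\sigma$. A balanced set is the union
of one positive and one negative cell, of the same level and over the same $j$.
Fix a countable dense set $D\subseteq F\setminus\{o\}$.

Write $T_\varphi h=h\circ\varphi$. We use two kinds of maps $\varphi:F\to F$.
\begin{enumerate}[(I)]
\item For each $A\in\A$ with integer entries, choose $l$ such that
$\sum_{j'}|A_{jj'}|\leq2^l$ for all $j\in J$. For each $j$, assign $|A_{jj'}|$
binary strings of length $l$ to each $j'$, using no string twice. If $s$ is
assigned to $j'$, put
$$\varphi(j,\sigma,s^\frown z)=(j',\,\sigma\operatorname{sgn}A_{jj'},\,z).$$
Send all other points to $o$. A direct computation gives $QT_\varphi=2^{-l}AQ$.
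\item For each balanced set $B$ and each $w\in D$, let $\varphi$ be equal to $w$
on $B$ and to $o$ elsewhere. Then $T_\varphi h=h(w)\chi_B$ and $QT_\varphi=0$.
\end{enumerate}
Each of these maps is continuous and equals $o$ outside a compact open subset of
$F\setminus\{o\}$. Let $\Phi$ be the countable semigroup generated by them and
by the constant map $o$. Let $\B$ be the linear span of
$\{T_\varphi:\varphi\in\Phi\}$. It is an algebra of operators on $E$.

\begin{lemma}\label{lifting}
\begin{enumerate}[(a)]
\item For every $T\in\B$ there is $A\in\A$ with $QT=AQ$, and every $A\in\A$
arises in this way.
\item There are $U_l\in\B$ such that $U_lh\to h-LQh$ for every $h\in E$.
\item If $m<d$, $h^1,\dots,h^m\in E$ and $\varepsilon>0$, then there is
$T\in\B$ with $\|Th^i-h^i\|<\varepsilon$ for all $i\leq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The relation $QT=AQ$ is preserved by linear combinations and products. So
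this follows from (I), (II) and Lemma \ref{algebra}(a).

(b) Write $J$ as an increasing union of finite sets $J_l$, and choose a point
$w_C\in C\cap D$ for every cell $C$. Put $V_lh=\sum_Ch(w_C)\chi_C$, where $C$
runs over the cells of level $l$ over members of $J_l$. Then $V_lh\to h$ for
every $h\in E$. So it suffices to show that $U_l=(I-LQ)V_l$ belongs to $\B$.

Let $C$ be a cell of level $l$ over $j$. The function $(I-LQ)\chi_C$ is a linear
combination of characteristic functions of cells of level $l$ over $j$, and $Q$
vanishes on it. So it has the form $\sum_sa_s\chi^+_s+\sum_sb_s\chi^-_s$ with
$\sum_sa_s=\sum_sb_s$, where $\chi_s^+$ and $\chi_s^-$ correspond to the positive
and the negative cells. For any fixed $s_0$, this function equals
$$\sum_sa_s(\chi_s^++\chi_{s_0}^-)+\sum_sb_s(\chi_{s_0}^++\chi_s^-)
-\Big(\sum_sa_s\Big)(\chi_{s_0}^++\chi_{s_0}^-).$$
This is a linear combination of characteristic functions of balanced sets.
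Hence $U_l$ is a linear combination of operators of type (II).

(c) By Lemma \ref{algebra}(b), choose $A\in\A$ with
$\|AQh^i-Qh^i\|<\varepsilon$ for all $i\leq m$. By (a), choose $T_0\in\B$ with
$QT_0=AQ$. The vectors $r^i=h^i-T_0h^i$ satisfy $\|Qr^i\|<\varepsilon$. By (b),
$$h^i-(T_0+U_l-U_lT_0)h^i=r^i-U_lr^i\longrightarrow LQr^i,$$
and $\|LQr^i\|<\varepsilon$. So $T=T_0+U_l-U_lT_0$ works for large $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a generic labelled ladder system, given by Lemma \ref{CH} or Lemma
\ref{forcing}. Let $K=K(F,\Phi)$ for the above $F$ and $\Phi$, with $d=n+1$.

Let $m<d$, and suppose that $\sum_{i\leq m}\nu^i(h^i\circ\varphi)=0$ for all
$\varphi\in\Phi$. Then $\sum_i\nu^i(Th^i)=0$ for all $T\in\B$. So
$\sum_i\nu^i(h^i)=0$ by Lemma \ref{lifting}(c). Thus (\ref{escape}) has no
solution for $m<d$, and Theorem \ref{CKcriterion} gives (1).

Take $y^i$ and $\lambda^i$ from Lemma \ref{algebra}(c), and put $h^i=Ly^i$ and
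$\nu^i=\lambda^i\circ Q$. Then $\sum_i\nu^i(h^i)=1$. If $\varphi\in\Phi$ and
$QT_\varphi=AQ$ with $A\in\A$, then
$$\sum_i\nu^i(h^i\circ\varphi)=\sum_i\lambda^i(AQLy^i)=\sum_i\lambda^i(Ay^i)=0.$$
So (\ref{escape}) holds with $m=d$, which gives (2). In particular $C(K)$ is
nonseparable, and so $K$ has weight exactly $\omega_1$.

For (3), suppose that (\ref{escape}) holds for some $m$ with all the $\nu^i$
atomic. For $w\in D$ put $\rho_w=\sum_ih^i(w)\nu^i$. The maps of type (II) show
that $\rho_w(B)=0$ for every balanced set $B$. So, for fixed $j$ and $l$, all
positive cells of level $l$ over $j$ have the same $\rho_w$-measure, and so do
all negative ones. Hence $\rho_w$ has no atoms in $F\setminus\{o\}$. That is,
$$\sum_ih^i(w)\,\nu^i(\{v\})=0\quad\text{for all }w\in D\text{ and }v\neq o.$$
Letting $w$ tend to $v$ and then summing over $v$, we get
$\sum_i\nu^i(h^i)=0$. This is a contradiction, so (3) follows from Theorem
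\ref{CKcriterion}.

Finally, take $d=\infty$. The proof of (1) now applies to every finite $m$. The
sequences $h^i=Ly^i$ and $\nu^i=\lambda^i\circ Q$ satisfy (\ref{escape}), with
$\|h^i\|\to0$ and $\sum_i\|\nu^i\|<\infty$. Let $\nu^i_\beta$ be the copy of
$\nu^i$ on $K_\beta$. By Proposition \ref{CK}(b), the sequences
$(h^i\circ\pi_\beta)_i$ and $(\nu^i_\beta)_i$, for $\beta<\omega_1$, form a
biorthogonal system in $c_0(C(K))$.
\end{proof}

The second application needs a much smaller semigroup. It exploits the
connectedness of the interval.

\begin{proof}[Proof of Theorem \ref{boolean}]
Let $F$ be $2^\omega$ together with an isolated point $o$. Define
$q:F\to[0,1]$ by $q(z)=\sum_{n\geq0}2^{-n-1}z(n)$ and $q(o)=0$. Let $\Phi$
consist of the constant map $o$ and of all continuous maps which fix $o$ and
send $2^\omega$ into a set $\{u,v\}$, where $u,v\in2^\omega$ are eventually
constant and $q(u)=q(v)$. This set is countable and closed under composition.
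Let $K=K(F,\Phi)$, for a generic labelled ladder system.

For each $\varphi\in\Phi$ the function $q\circ\varphi$ is constant on
$2^\omega$. So $h=q$ and $\nu=\delta_{(1,1,\dots)}-\delta_{(0,0,\dots)}$ satisfy
(\ref{escape}) with $m=1$. The resulting system
$(q\circ\pi_\beta,\nu_\beta)_{\beta<\omega_1}$ is nice. The kernel of each
$\nu_\beta$ is a closed subalgebra of $C(K)$, so the functions $q\circ\pi_\beta$
form an irredundant set.

Suppose that $h$ is simple with $h(o)=0$, and that $\nu(h\circ\varphi)=0$ for
all $\varphi\in\Phi$. We show that $\nu(h)=0$. If $h$ is constant on $2^\omega$,
then $h=h\circ\varphi$ for some $\varphi\in\Phi$, and we are done. Otherwise
$h|2^\omega$ does not factor through the quotient map $q:2^\omega\to[0,1]$,
because a simple continuous function on $[0,1]$ is constant. So there are
$u,v\in2^\omega$ with $q(u)=q(v)$ and $h(u)\neq h(v)$. Being two binary
expansions of one number, they are eventually constant. For a clopen
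$C\subseteq2^\omega$, let $\varphi_C\in\Phi$ be equal to $u$ on $C$ and to $v$
on $2^\omega\setminus C$. Then
$$0=\nu(h\circ\varphi_C)-\nu(h\circ\varphi_\emptyset)=(h(u)-h(v))\,\nu(C).$$
Hence $\nu$ vanishes on all clopen subsets of $2^\omega$, and $\nu(h)=0$. By
Theorem \ref{CKcriterion}, $C(K)$ has no uncountable biorthogonal system of
simple functions.

Finally, let $\{A_\gamma\}$ be an irredundant subset of $Clop(K)$. By Stone
duality, for each $\gamma$ there are two points which are separated by
$A_\gamma$ and by no other member of the family. So the functions
$\chi_{A_\gamma}$ are part of a biorthogonal system, and the family is
countable.
\end{proof}

\end{document}
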